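\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Constant-Factor Approximation for\\ Minimum Plane Bichromatic Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanning tree of red and blue points in the plane is \emph{bichromatic} if each edge joins a red point to a blue point, and \emph{plane} if its edges do not cross. Finding a shortest tree with both properties is NP-hard. Akitaya, Biniaz, Demaine, Kleist, Stock, and T\'oth gave an $O(\log n)$-approximation. They asked whether a constant factor is possible, and whether forbidding crossings increases the optimum by at most a constant factor.

We answer both questions affirmatively. A deterministic $O(n^2\log n)$-time algorithm finds a plane bichromatic spanning tree that is at most $2+\sqrt2<3.42$ times as long as a minimum bichromatic spanning tree, in which crossings are allowed. This factor cannot be replaced by any constant below $2$; the previous lower bound was $3/2$. With a larger constant factor we obtain deterministic time $O(n\log^2 n)$, for any number of colors. We also lower the approximation factor for the bottleneck version from $8\sqrt2$ to $4$.
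\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ red and blue points in the plane. Throughout the paper, at least two colors occur and $S$ is in general position, that is, no three points are collinear. Edges are straight-line segments, and the \emph{weight} $|T|$ of a tree $T$ is the sum of its edge lengths. A pair of points is \emph{bichromatic} if their colors differ. A \emph{minimum bichromatic spanning tree} (MinBST) is a lightest spanning tree of $S$ all of whose edges are bichromatic. It can be found in $O(n\log n)$ time~\cite{Biniaz2018}.

Two edges \emph{cross} if their relative interiors meet, and a tree without crossings is \emph{plane}. Unlike the ordinary Euclidean minimum spanning tree, a MinBST need not be plane. A lightest plane bichromatic spanning tree is called a \emph{minimum plane bichromatic spanning tree} (MinPBST). Borgelt et al.~\cite{Borgelt2009} showed that computing one is NP-hard.

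We study how well a MinPBST can be approximated, and how much heavier than a MinBST it can be. The latter is measured by $\rho_n$, the supremum of $|\mathrm{MinPBST}(S)|/|\mathrm{MinBST}(S)|$ over all sets $S$ of $n$ points.

\subsection{Related work}

Grantson et al.~\cite{Grantson2005} proved that $3/2\le\rho_n\le n$ for $n\ge4$. Borgelt et al.~\cite{Borgelt2009} gave an $O(\sqrt n)$-approximation, as well as an exact algorithm for points in convex position. The closest work to ours is by Akitaya et al.~\cite{Akitaya2025}. Merging trees along a randomly shifted quadtree, they obtain expected ratio $O(\log n)$ in $O(n\log^2n)$ time, for any number of colors. Their deterministic version is slower by a factor of $O(n^2)$, and their analysis gives $\rho_n=O(\log n)$. They leave open whether there is a constant-factor approximation, whether $\rho_n$ is bounded, and whether the problem is APX-hard.

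In the \emph{bottleneck} version the objective is the length of the longest edge. Abu-Affash et al.~\cite{AbuAffash2021} gave an $8\sqrt2$-approximation for it and showed that factors below $\sqrt2$ are NP-hard to achieve.

\subsection{Potentials and noncrossing edges}

Our main tools are the vertex potentials and tight edges of the Hungarian method~\cite{Kuhn1955}. It is classical that an optimal Euclidean assignment has no crossings, and the same exchange argument applies to tight edges. Caracciolo, Sicuro, and Sportiello~\cite{Caracciolo2026} recently showed that certain unions of optimal assignments are noncrossing spanning trees. They also prove a counterpart for squared distances. Their subject is the structure of these trees, whereas our task is to choose the potentials so that the tree is light. We do so by merging components under a common clock, in the spirit of the primal-dual method of Goemans and Williamson~\cite{Goemans1995}.

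\subsection{Our contributions}

In Section~\ref{sec:approx} we present a $(2+\sqrt2)$-approximation algorithm for the MinPBST problem. Its output is compared with a MinBST, so it also bounds $\rho_n$. In Section~\ref{sec:lower} we improve the lower bound. Together, these results give
\[
2-O(1/\log n)\ \le\ \rho_n\ \le\ 2+\sqrt2 .
\]
In Section~\ref{sec:variants} we give a $4$-approximation for the bottleneck version, and a deterministic $O(n\log^2n)$-time constant-factor approximation for any number of colors. We do not determine the exact limit of $\rho_n$, and we do not settle APX-hardness; see Section~\ref{sec:conclusion}. Running times refer to the real RAM.

\section{Approximation Algorithm for MinPBST}\label{sec:approx}

Let $\OPT$ be the weight of a MinBST of $S$. This is a lower bound on the weight of a MinPBST.

\begin{theorem}\label{thm:main}
Given $n$ red and blue points in general position, a plane bichromatic spanning tree of weight at most $(2+\sqrt2)\cdot\OPT$ can be computed deterministically in $O(n^2\log n)$ time. In particular, $\rho_n\le2+\sqrt2$.
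\end{theorem}

\subsection{Preliminaries for the algorithm}

Suppose that some points $v$ of $S$ carry real \emph{potentials} $y(v)$, which may be negative. The \emph{slack} of a bichromatic pair $uv$ of such points is $|uv|-y(u)-y(v)$. The potentials are \emph{feasible} if no slack is negative. A bichromatic pair with slack $0$ is \emph{tight}.

\begin{lemma}\label{lem:plane}
If the potentials are feasible, then no two tight pairs cross.
\end{lemma}
\begin{proof}
Suppose that tight pairs $r_1b_1$ and $r_2b_2$ cross, with $r_1,r_2$ red. By general position they are the diagonals of a convex quadrilateral. Hence
\[
|r_1b_2|+|r_2b_1|<|r_1b_1|+|r_2b_2|=y(r_1)+y(b_2)+y(r_2)+y(b_1),
\]
so $r_1b_2$ or $r_2b_1$ has negative slack.
\end{proof}

A \emph{component} is a set of at least two points together with a spanning tree of tight pairs. Different components are disjoint. For components $X\ne W$, let $s(X,W)$ be the least slack of a pair with its red point in $X$ and its blue point in $W$. Put
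\[
\sigma(X,W)=\min\{s(X,W),s(W,X)\}.
\]
To \emph{shift} $X$ by $\lambda\in\mathbb R$ means to add $\lambda$ to its red potentials and subtract $\lambda$ from its blue potentials. Slacks inside $X$ do not change. If $X$ and $W$ are shifted by $\lambda_X$ and $\lambda_W$, then $s(X,W)$ decreases by $\lambda_X-\lambda_W$ and $s(W,X)$ increases by the same amount.

The next lemma shows that two nearby components can be joined after a small shift.

\begin{lemma}\label{lem:twosided}
If $uv$ is a bichromatic pair with $u\in X$ and $v\in W$, then $s(X,W)+s(W,X)\le2|uv|$. In particular, $\sigma(X,W)\le|uv|$.
\end{lemma}
\begin{proof}
Let $u'$ and $v'$ be tree neighbors of $u$ and $v$. One of the bichromatic pairs $uv$ and $u'v'$ has its red point in $X$, and the other has its red point in $W$. Since $uu'$ and $vv'$ are tight, the two slacks add up to $|uv|+|u'v'|-|uu'|-|vv'|$. By the triangle inequality this is at most $2|uv|$.
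\end{proof}

For $P\subseteq S$, let $d(P)$ be the length of a shortest bichromatic pair with exactly one point in $P$. We put $d(S)=\infty$ and $d(v)=d(\{v\})$. For a partition $\mathcal P$ of $S$, let $M(\mathcal P)$ be the weight of a minimum spanning tree of the complete bichromatic graph on $S$ after each part is contracted to a vertex. Thus $M=\OPT$ for the partition into singletons, and $M(\{S\})=0$.

\begin{lemma}\label{lem:charge}
Uniting a part $P$ with any other part decreases $M$ by at least $d(P)$.
\end{lemma}
\begin{proof}
In a minimum spanning tree of the contracted graph, delete the first edge on the path from $P$ to the other part. This edge has length at least $d(P)$. The remaining edges form a spanning tree once the two parts are united.
\end{proof}

\subsection{The algorithm}

Let $\beta=\sqrt2$ and $\gamma=1+\sqrt2$. We will use the relations
\begin{equation}\label{eq:constants}
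\gamma=\beta+1\le3\qquad\text{and}\qquad 1+\gamma=2\gamma/\beta=2+\sqrt2 .
\end{equation}

The algorithm keeps a clock $\tau$ and a family of components. Points outside the components are \emph{free} and have no potential. Initially $\tau=0$ and all points are free. Each component $X$ has a \emph{radius} $m_X\ge0$, which bounds its potentials. Its \emph{allowance} $\alpha_X=\tau-m_X$ limits how far it may be shifted. We maintain three invariants.

\begin{itemize}
\item[(I1)] The potentials are feasible, and all edges added so far are tight.
\item[(I2)] For every component $X$ we have $m_X\le\tau$, and $-m_X\le y(v)\le\gamma m_X$ for all $v\in X$.
\item[(I3)] For every component $X$ we have $\alpha_X\le d(X)$. For every free point $v$ we have $\beta\tau\le d(v)$.
\end{itemize}

For a free point $v$ and a component $W$, define
\[
\eta(v,W)=\min\{|vw|-y(w): w\in W\text{ and }vw\text{ is bichromatic}\}.
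\]
This is the largest potential for $v$ that is feasible with respect to $W$. Until $S$ is a single component, we perform the first of the following operations that applies.

\paragraph{Merge.} Call two components $X,W$ \emph{mergeable} if $\sigma(X,W)\le\max\{\alpha_X,\alpha_W\}$. The operation applies if there is a mergeable pair. Choose one that minimizes $\sigma=\sigma(X,W)$, named so that $m_X\le m_W$. Thus $\sigma\le\alpha_X$. Let $uw$ be a pair of slack $\sigma$ with $u\in X$ and $w\in W$, and put
\[
m'=\max\Big\{m_W,\ \frac{m_X+m_W+\sigma}{2}\Big\}.
\]
Write $\sigma=\delta_X+\delta_W$ with $0\le\delta_X\le m'-m_X$ and $0\le\delta_W\le m'-m_W$. This is possible because $2m'\ge m_X+m_W+\sigma$. Shift $X$ so that $y(u)$ grows by $\delta_X$, and shift $W$ so that $y(w)$ grows by $\delta_W$. Add the edge $uw$, and give $X\cup W$ the radius $m'$.

\paragraph{Attach.} The operation applies if $\eta(v,W)-m_W\le\beta\tau$ for some free point $v$ and some component $W$. Fix such a point $v$, and choose $W$ to minimize $\eta(v,W)-m_W$. Set $y(v)=\eta(v,W)$, and add a tight edge $vw$ with $w\in W$.

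Call a component $Z$ \emph{pushed} if $\delta_Z:=y(v)-\eta(v,Z)$ is positive. Shift every pushed $Z$ so that its potentials of the color opposite to $v$ drop by $\delta_Z$, and add a tight edge from $v$ to $Z$. The point $v$, the component $W$, and the pushed components form one new component. Its radius is $m'=\max\{m_W,\,y(v)/\gamma\}$.

\paragraph{Create.} The operation applies if two free points $u,v$ of different colors satisfy $|uv|\le\beta\tau$. Set $y(u)=y(v)=|uv|/2$ and add the edge $uv$. The new component has radius $|uv|/(2\gamma)$.

\medskip
If no operation applies, we advance $\tau$ to the first moment at which one does. Such a moment exists. Indeed, for large $\tau$, Merge applies if there are two or more components, Attach applies if there is exactly one, and Create applies if there is none. Every operation adds an edge, so the algorithm stops. It returns a bichromatic spanning tree $T$.

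\subsection{Correctness}

By Lemma~\ref{lem:plane} and (I1), the following lemma implies that $T$ is plane.

\begin{lemma}\label{lem:invariants}
Invariants (I1)--(I3) hold throughout the algorithm.
\end{lemma}
\begin{proof}
They hold initially. We first show that every operation preserves (I1) and (I2). Old edges stay tight, because only entire components are shifted.

\emph{Merge.} We have $m'\le\tau$, since $m_W\le\tau$ and $m_X+\sigma\le\tau$. Every slack between $X$ and $W$ changes by $\pm\sigma$, so it stays nonnegative, and $uw$ becomes tight. Let $Z$ be a third component. Note that $\delta_X\le\sigma$ and $\delta_X\le\alpha_X$. If $\sigma(X,Z)<\delta_X$, then $X,Z$ would be a mergeable pair with smaller slack than the chosen one. So $\sigma(X,Z)\ge\delta_X$, and in the same way $\sigma(W,Z)\ge\delta_W$. This proves (I1). The potentials of $X$ move by at most $m'-m_X$, so they end in $[-m',\gamma m']$. The same holds for $W$.

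\emph{Attach.} We have
\begin{equation}\label{eq:yv}
y(v)\le\beta\tau+m_W\le\gamma\tau ,
\end{equation}
and therefore $m'\le\tau$. By (I2) and (I3),
\[
y(v)=|vw|-y(w)\ge\beta\tau-\gamma m_W\ge(\beta-\gamma)m_W=-m_W .
\]
So $y(v)\in[-m',\gamma m']$. For a pushed component $Z$, the choice of $W$ gives
\[
\delta_Z=\eta(v,W)-\eta(v,Z)\le m_W-m_Z\le\alpha_Z .
\]
Hence the potentials of $Z$ end in $[-m_W,\gamma m_W]$, and (I2) holds.

All slacks at $v$ are nonnegative by construction. Put $\delta_Z=0$ for components that are not pushed. All shifts go in the same direction. So a slack between two old components $Z,Z'$ changes by at most
\[
|\delta_Z-\delta_{Z'}|\le\max\{\alpha_Z,\alpha_{Z'}\}<\sigma(Z,Z'),
\]
where the last inequality holds because Merge did not apply. This proves (I1).

\emph{Create.} Since Attach did not apply, $\eta(u,W)$ and $\eta(v,W)$ exceed $\beta\tau\ge|uv|$ for every component $W$. This gives (I1), and (I2) is immediate.

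Next we check (I3) for a new component $U$ of radius $m'$. It is a union of old components of radius at most $m'$ and of free points. Each of these pieces $P$ satisfies $d(P)\ge\tau-m'$ by (I3). A pair that leaves $U$ also leaves one of the pieces, so $d(U)\ge\tau-m'$.

Finally, advancing the clock preserves (I1) and (I2). All inequalities in (I3) are continuous in $\tau$. It therefore suffices to derive them from (I1) and (I2) at every moment when no operation applies.

Let $v$ be free, and let $u$ be a nearest point of the other color. If $u$ is free, then $d(v)=|uv|>\beta\tau$ because Create does not apply. If $u$ lies in a component $W$, then, as Attach does not apply,
\[
\beta\tau<\eta(v,W)-m_W\le|uv|-y(u)-m_W\le|uv|=d(v).
\]
Now let $X\ne S$ be a component, and let $uv$ realize $d(X)$, with $u\in X$. If $v$ is free, then $d(X)\ge d(v)>\beta\tau\ge\alpha_X$. If $v$ lies in a component $W$, then $\alpha_X<\sigma(X,W)$ because Merge does not apply. Lemma~\ref{lem:twosided} gives $\sigma(X,W)\le|uv|=d(X)$.
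\end{proof}

\subsection{Weight analysis}

A tight edge is as long as the sum of its two potentials, so components of large radius may receive long edges. We pay for them in advance with the credit
\[
\Phi=2\gamma\sum_Xm_X ,
\]
where the sum is over all components. The \emph{amortized cost} of an operation is the total length of its new edges plus the change in $\Phi$. Let $\mathcal P$ be the partition of $S$ into components and free points.

\begin{lemma}\label{lem:amortized}
The amortized cost of an operation is at most $2+\sqrt2$ times the decrease in $M(\mathcal P)$ that it causes.
\end{lemma}
\begin{proof}
We use \eqref{eq:constants} and the invariants just before the operation.

\emph{Merge.} The new edge has length at most $\gamma m_X+\gamma m_W+\sigma$, and $\Phi$ changes by $2\gamma(m'-m_X-m_W)$. The sum of these is
\[
\sigma+\gamma(2m'-m_X-m_W)=\sigma+\gamma\max\{m_W-m_X,\ \sigma\}\le(1+\gamma)\alpha_X\le(2+\sqrt2)\,d(X).
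\]
By Lemma~\ref{lem:charge}, $M$ decreases by at least $d(X)$.

\emph{Attach.} We unite $\{v\}$ with $W$ first, and then add the pushed components one at a time. By Lemma~\ref{lem:charge}, $M$ decreases by at least $d(v)+\sum_Zd(Z)$, summed over the pushed components $Z$.

The edge $vw$ and the change of radius from $m_W$ to $m'$ contribute at most
\[
y(v)+\gamma m_W+2\max\{0,\ y(v)-\gamma m_W\}.
\]
If $y(v)\le\gamma m_W$, this is at most $2\gamma\tau$. Otherwise, by \eqref{eq:yv}, it equals
\[
3y(v)-\gamma m_W\le3\beta\tau+(3-\gamma)m_W\le(3\beta+3-\gamma)\tau=2\gamma\tau .
\]
In both cases the contribution is at most $2\gamma\tau\le(2\gamma/\beta)\,d(v)=(2+\sqrt2)\,d(v)$.

The edge from $v$ to a pushed component $Z$ has length at most $\gamma\tau+\gamma m_Z$, and the term $2\gamma m_Z$ disappears from $\Phi$. So $Z$ contributes at most $\gamma\alpha_Z\le\gamma\,d(Z)$.

\emph{Create.} The amortized cost is $2|uv|\le2\beta\tau\le2d(v)$, and $M$ decreases by at least $d(v)$.
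\end{proof}

The credit starts at $0$ and is never negative, while $M$ drops from $\OPT$ to $0$. Summing Lemma~\ref{lem:amortized} over all operations yields $|T|\le(2+\sqrt2)\cdot\OPT$.

\subsection{Running time}

We store all values $s(X,W)$ and $\eta(v,W)$, each with a pair that attains it, and all distances between free points. A shift adds or subtracts a constant in $O(n)$ entries. Uniting two parts of $\mathcal P$ takes $O(n)$ minima. There are $O(n)$ shifts and unions, hence $O(n^2)$ updates in total.

The condition of each candidate operation has the form $\tau\ge\theta$. Here $\theta$ depends only on $O(1)$ stored entries and on the radii involved. We keep the candidates of each type in a heap ordered by $\theta$. Once a pair of components is mergeable, it moves to another heap ordered by $\sigma$. Each update causes $O(1)$ heap operations, so the total time is $O(n^2\log n)$. This completes the proof of Theorem~\ref{thm:main}.

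\section{Lower Bound for $\rho_n$}\label{sec:lower}

Let $H_n=\sum_{i=1}^n1/i$.

\begin{theorem}\label{thm:lower}
For every $n\ge2$ we have $\rho_n\ge2-4/(H_n+1)$, even for points in convex position.
\end{theorem}
\begin{proof}
Let $k=\lceil n/2\rceil$, $l=\lfloor n/2\rfloor$, and $\varepsilon>0$. On the parabola $\{(x,\varepsilon x^2):x\in\mathbb R\}$, place red points $r_i$ at $x=-1/i$ for $1\le i\le k$, and blue points $b_j$ at $x=1/j$ for $1\le j\le l$. Then
\[
\frac1i+\frac1j\le|r_ib_j|\le(1+\varepsilon)\Big(\frac1i+\frac1j\Big).
\]
Joining every red point to $b_l$ and every blue point to $r_k$ gives a bichromatic spanning tree. Therefore
\[
\OPT\le(1+\varepsilon)\Big(H_k+H_l+\frac{k-1}{l}+\frac{l-1}{k}\Big)\le(1+\varepsilon)(2H_n+2).
\]

The order along the parabola is $r_1,\dots,r_k,b_l,\dots,b_1$. So $r_ib_j$ crosses $r_{i'}b_{j'}$ whenever $i<i'$ and $j>j'$. It follows that distinct edges $r_ib_j$ of a plane tree have distinct sums $i+j$. A spanning tree has $n-1$ edges, so each of the sums $2,\dots,n$ occurs exactly once. Since $1/i+1/j\ge4/(i+j)$, every plane bichromatic spanning tree has weight at least $4(H_n-1)$. Dividing the two bounds and letting $\varepsilon\to0$ proves the theorem.
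\end{proof}

\section{Bottleneck Trees and More Colors}\label{sec:variants}

\subsection{Shifting all components at once}

Both results of this section rest on the following lemma.

\begin{lemma}\label{lem:shift}
Let $V$ be a finite set, let $\Lambda>0$, and let $s(X,Y)\in[0,\infty]$ be given for all distinct $X,Y\in V$. There exist a function $\lambda\colon V\to[0,\Lambda]$ and a forest on $V$ with the following properties.
\begin{itemize}
\item[(a)] $\lambda(X)-\lambda(Y)\le s(X,Y)$ for all distinct $X,Y$.
\item[(b)] For each edge of the forest, (a) is an equality for one of the two orders of its ends.
\item[(c)] If $s(X,Y)+s(Y,X)\le\Lambda$, then $X$ and $Y$ lie in the same tree.
\end{itemize}
They can be computed in $O(N\log N)$ time, where $N$ is $|V|$ plus the number of finite values of $s$.
\end{lemma}
\begin{proof}
We fix the values $\lambda(X)$ one at a time. All unfixed elements share a value $z\in[0,\Lambda]$, initially $0$, for which (a) holds. Let $I$ be the set of real numbers $z$ that satisfy all inequalities (a) between a fixed and an unfixed element. It is a closed interval, possibly unbounded, and it contains the current $z$.

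If $I$ has an endpoint in $[0,\Lambda]$, move $z$ there. Some inequality between a fixed $X$ and an unfixed $Y$ becomes an equality. Fix $\lambda(Y)=z$ and add the edge $XY$. Otherwise we \emph{restart}: fix an arbitrary unfixed element at $z$, and add no edge. This ensures (a) and (b).

At a restart, $[0,\Lambda]$ lies in the interior of $I$. So no element fixed before the restart receives an edge later. Hence the elements fixed from one restart up to the next form one tree. Moreover, at a restart $I$ is longer than $\Lambda$, whereas a fixed $X$ and an unfixed $Y$ confine $I$ to length at most $s(X,Y)+s(Y,X)$. So no restart separates a pair as in (c).

For the running time, keep the upper bounds and the lower bounds on $z$ in two heaps. Each finite value of $s$ is inserted and deleted at most once.
\end{proof}

\subsection{The bottleneck version}

Let $t$ be the length of a longest edge of a MinBST. Every bichromatic spanning tree has an edge of length at least $t$.

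\begin{theorem}\label{thm:bottleneck}
A plane bichromatic spanning tree whose edges have length at most $4t$ can be computed in $O(n^2\log n)$ time.
\end{theorem}
\begin{proof}
Start with $y=0$ on $S$. For each point in turn, raise its potential as far as feasibility allows. Afterwards every point belongs to a tight pair, and $0\le y(v)\le d(v)\le t$ for all $v$.

Take the connected components of the graph of tight pairs. Apply Lemma~\ref{lem:shift} to them, with the values $s(X,W)$ of Section~\ref{sec:approx} and $\Lambda=2t$. Shift each $X$ by $\lambda(X)$. By (a), the potentials stay feasible. By Lemma~\ref{lem:twosided} and (c), any two components joined by an edge of the MinBST lie in the same tree of the forest. So by (b), the graph of tight pairs is now connected, and by Lemma~\ref{lem:plane} it is plane. Red potentials are at most $3t$ and blue potentials are at most $t$. Hence any spanning tree of this graph has the required properties.
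\end{proof}

\subsection{More colors in near-linear time}

We now allow any number of colors. As before, an edge is bichromatic if its ends differ in color, and $\OPT$ is the least weight of a bichromatic spanning tree, crossings allowed.

\begin{theorem}\label{thm:fast}
Given $n$ colored points in general position, a plane bichromatic spanning tree of weight at most $130\cdot\OPT$ can be computed deterministically in $O(n\log^2n)$ time.
\end{theorem}

The constant is not optimized. As in~\cite{AbuAffash2021,Borgelt2009}, we build one tree in each cell of a convex subdivision. Our subdivision is a power diagram. Its weights are adjusted so that the cells share input points, and then their trees are connected without further edges. Adjusting such weights to control the points in each cell is an idea from~\cite{Aurenhammer1998}. We use the facts that the power diagram of $N$ weighted points, with a point-location structure, can be built in $O(N\log N)$ time and queried in $O(\log N)$ time~\cite{Aurenhammer1987,Kirkpatrick1983}.

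Inside a cell we iterate a folklore fan construction; see~\cite{Biniaz2019}.

\begin{lemma}\label{lem:fan}
Let a set of $N$ colored points in general position be partitioned into $B_0,\dots,B_K$, where $B_0$ is a bichromatic pair and $K\ge1$. In $O(KN\log N)$ time one can find a plane bichromatic spanning tree that consists of the edge $B_0$ and, for each $k\ge1$ and $p\in B_k$, one edge from $p$ to a point of $B_0\cup\dots\cup B_k$.
\end{lemma}
\begin{proof}
We maintain a subdivision of the plane into convex regions whose interiors avoid the current tree. Each region has a tree edge, its \emph{base}, on its boundary. We start with the edge $B_0$ and the two halfplanes bounded by its line. All boundaries will lie on lines through two inserted points, so every uninserted point is interior to a region.

To insert $B_k$, consider a region and an endpoint $v$ of its base. Join $v$ to all points of $B_k$ in the region whose color differs from that of $v$. Cut the region along the rays from $v$ through these points. Each piece is convex and has a tree edge $vq$ on its boundary, which we take as its base. The remaining points of $B_k$ in the piece have the color of $v$. So repeating the step with $q$ in place of $v$ inserts all of them. Sorting around $v$ and $q$ distributes the uninserted points among the new regions in $O(N\log N)$ total time for each $k$.
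\end{proof}

\paragraph{Centers.} Scale $S$ so that its smallest enclosing axis-parallel square has side $n$. Then $\OPT\ge n$. Recall that $d(v)$ is the distance from $v$ to a nearest point of another color, and put $\ell(v)=\max\{d(v),1\}$. In a bichromatic spanning tree, every edge at $v$ has length at least $d(v)$. Therefore
\begin{equation}\label{eq:ell}
\sum_{v\in S}\ell(v)\le2\,\OPT+n\le3\,\OPT .
\end{equation}

Scan the points by nondecreasing $\ell$, and make $v$ a \emph{center} if no earlier center is within distance $3\ell(v)$. This greedy rule is familiar from facility location~\cite{Mettu2003}. Every point $v$ has a center within distance $3\ell(v)$, and distinct centers satisfy $|cc'|>3\ell(c)$. The \emph{mate} $\bar c$ of a center $c$ is a nearest point of another color. For distinct centers $c_0,c$ we get
\begin{equation}\label{eq:mate}
|pc|>2|pc_0|\qquad\text{for }p\in\{c_0,\bar c_0\}.
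\end{equation}
In particular, the pairs $\{c,\bar c\}$ are disjoint.

Each center has a weight $w(c)$, initially $0$. Put $\pi_c(x)=|xc|^2-w(c)$. The \emph{cell} of $c$ is the closed convex set of points $x$ with $\pi_c(x)\le\pi_{c'}(x)$ for all centers $c'$. Each center also has a \emph{list} $A(c)$, initially $\{c,\bar c\}$. The \emph{incidence graph} has a node for each list and for each listed point, and it joins every list to its members. Two centers are in the same \emph{group} if their lists are connected in this graph.

\paragraph{Rounds.} For $k=1,\dots,K=\lceil\log_2(5n)\rceil$, put $L=2^k$ and perform two steps.
\begin{enumerate}
\item Add every unlisted point $p$ with $3\ell(p)\le L$ to the list of one center whose cell contains $p$.
\item For distinct groups $X,Y$, let $s(X,Y)$ be the minimum of $\pi_c(p)-\pi_{c'}(p)$ over $c\in X$, $c'\in Y$, and $p\in A(c')$. Apply Lemma~\ref{lem:shift} with $\Lambda=2L^2$, and add $\lambda(X)$ to all weights in each group $X$. For each forest edge, ordered so that $\lambda(X)-\lambda(Y)=s(X,Y)$, take a triple $(c,c',p)$ attaining $s(X,Y)$ and add $p$ to $A(c)$.
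\end{enumerate}

\begin{lemma}\label{lem:rounds}
After round $k$, with $L=2^k$, the following hold.
\begin{itemize}
\item[(i)] Every list is contained in its cell, and the incidence graph is a forest.
\item[(ii)] All weights lie in $[0,3L^2]$.
\item[(iii)] Centers at distance at most $L$ are in the same group.
\item[(iv)] If $p$ was added to $A(c)$ in this round, then $|pc|\le2L$ and $d(c)\le3L$.
\end{itemize}
\end{lemma}
\begin{proof}
Statements (i)--(iii) hold initially with $L=1$, and we use induction. Step~1 preserves (i), so $s\ge0$ in Step~2. By Lemma~\ref{lem:shift}(a), the new weights keep all lists in their cells. By (b), a point added in Step~2 lies in its new cell as well. The new incidences join the groups along a forest, so no cycle arises. This proves (i).

Statement (ii) follows from $3(L/2)^2+2L^2\le3L^2$. For (iii), let $c\in X$ and $c'\in Y$. Taking $p=c'$ in $s(X,Y)$ and $p=c$ in $s(Y,X)$ gives $s(X,Y)+s(Y,X)\le2|cc'|^2$. Now apply Lemma~\ref{lem:shift}(c).

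For (iv), we use the weights at the start of the round, which lie in $[0,3L^2/4]$. If $p$ is added in Step~1, then it has a center within distance $L$, so $|pc|^2\le L^2+3L^2/4$. Moreover, $d(c)\le|pc|+d(p)\le3L$.

In Step~2, consider any triple $(c,c',p)$ from the definition of $s$ with $\pi_c(p)-\pi_{c'}(p)\le2L^2$. The triples of the forest edges are of this kind. Since $p$ lies in the cell of $c'$, every center $c_0$ satisfies
\[
|pc|^2\le|pc_0|^2+3L^2\qquad\text{and}\qquad|pc'|^2\le|pc_0|^2+3L^2 .
\]
We claim that $|pc_0|\le L$ for some center $c_0$. This is clear if $p$ was first listed in Step~1 of some round. Otherwise $p\in\{c_0,\bar c_0\}$ for a center $c_0$ in the group of $c'$. Then $c_0\ne c$, and \eqref{eq:mate} together with the first inequality above gives $|pc_0|\le L$. The claim yields $|pc|\le2L$ and $|pc'|\le2L$. Hence $d(c)\le|cc'|/3\le3L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
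The diameter of $S$ is at most $\sqrt2\,n$, and $2^K\ge5n$. So in the end every point is listed and there is only one group. Apply Lemma~\ref{lem:fan} to each list $A(c)$, where $B_0=\{c,\bar c\}$ and $B_k$ consists of the points added in round $k$. Since the incidence graph is a tree, the union $T$ of the resulting trees is a bichromatic spanning tree of $S$.

\emph{Planarity.} Any two cells lie in opposite closed halfplanes of some line. If edges from two different lists crossed, both would lie on this line. By general position they would have the same endpoints. The two lists would then share two points, which contradicts (i).

\emph{Weight.} By (iv), the edge of a point added in round $k$ has length at most $5\cdot2^k$. A point $p$ added in Step~1 has $2^k<6\ell(p)$, and an edge $c\bar c$ has length at most $\ell(c)$. By \eqref{eq:ell}, these edges weigh at most $90\cdot\OPT$ in total.

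Let $F$ be an uncolored Euclidean minimum spanning tree of the centers. Shortcutting a tour around an optimal tree shows that $|F|\le2\,\OPT$. The number of additions in Step~2 of round $k$ is less than the number of groups after round $k-1$. By (iii), it is therefore at most the number of edges of $F$ longer than $2^{k-1}$. So the corresponding edges of $T$ weigh at most
\[
\sum_{e\in F}\ \sum_{k:\,2^k<2|e|}5\cdot2^k\le20|F|\le40\cdot\OPT .
\]

\emph{Running time.} Number the colors in binary. For each bit, split $S$ according to that bit and locate each side in the Voronoi diagram of the other. This gives all values $d(v)$ and all mates in $O(n\log^2n)$ time. The centers are found in the same time with an insertion-only nearest-neighbor structure~\cite{Bentley1980}. The lists have total size $O(n)$, so the applications of Lemma~\ref{lem:fan} also take $O(n\log^2n)$ time.

It remains to carry out one round in $O(n\log n)$ time. Step~1 is point location in a power diagram. In Step~2, values of $s$ above $2L^2$ may be replaced by $\infty$ without affecting the conclusions of Lemma~\ref{lem:shift}. By the proof of (iv), all other values are attained with $|pc|\le2L$. Take a grid of side $L$. Centers of different groups are more than $L/2$ apart, so each grid square contains centers of $O(1)$ groups. For each square and each such group, build the power diagram of the centers of that group in that square. Each listed point then queries the $O(1)$ diagrams of the squares within distance $2L$. This gives all finite values of $s$, of which there are $O(n)$, in $O(n\log n)$ time.
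\end{proof}

\section{Conclusions and Open Problems}\label{sec:conclusion}

The MinPBST problem has a constant-factor approximation, and $\sup_n\rho_n$ lies between $2$ and $2+\sqrt2$. We conjecture that the supremum equals $2$, but we have not been able to prove this. Apart from Lemma~\ref{lem:plane}, the proof of Theorem~\ref{thm:main} uses only the triangle inequality, so further use of planar geometry may lower the constant.

By Theorem~\ref{thm:lower}, no analysis that compares the output with a MinBST can give a factor below $2$. An approximation scheme would therefore need a different lower bound on the optimum. Whether the problem has such a scheme or is APX-hard remains open. It would also be interesting to attain the factor of Theorem~\ref{thm:main} in near-linear time, or for more than two colors.

\end{document}
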